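\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\partial}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\inter}{\operatorname{int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harnack's inequality for Grushin operators]{A short proof of Harnack's inequality\\ for Grushin operators in nondivergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Montanari's scale invariant Harnack inequality for nonnegative solutions of
$$
a_{11}X_1^2u+2a_{12}X_2X_1u+a_{22}X_2^2u=0,
$$
where $X_1,X_2$ are the Grushin vector fields and $(a_{ij})$ is any uniformly elliptic matrix of coefficients. The proof adapts Serrin's argument for elliptic equations in two variables. An explicit barrier carries a lower bound from a path crossing a strip to the middle curve of that strip. Using this twice, for a parabolic strip and for a horizontal one, gives the inequality. No Aleksandrov--Bakelman--Pucci estimate, measure estimate, covering or iteration is needed.
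\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the plane, with coordinates $x=(x_1,x_2)$, the Grushin vector fields are
$$
X_1=\p_{x_1},\qquad X_2=x_1\p_{x_2}.
$$
We study the operator
\begin{equation}\label{L}
L=a_{11}X_1^2+2a_{12}X_2X_1+a_{22}X_2^2
=a_{11}\p_{x_1}^2+2a_{12}x_1\p_{x_1}\p_{x_2}+a_{22}x_1^2\p_{x_2}^2 .
\end{equation}
The only hypothesis on the coefficients is that, for two constants $0<\lambda\le\Lambda$, the symmetric matrix $A=(a_{ij})$ satisfies at every point
\begin{equation}\label{ell}
\lambda|\xi|^2\le\langle A\xi,\xi\rangle\le\Lambda|\xi|^2,\qquad \xi\in\R^2.
\end{equation}
Solutions are classical: they are of class $C^2$ and satisfy the equation at every point.

Operators of this form arise from Levi curvature equations written in cylindrical coordinates. With this motivation, Montanari \cite[Theorem 6.9]{M} proved that a nonnegative solution of $Lu=0$ in $B(y,\eta r)$ satisfies
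\begin{equation}\label{H}
\sup_{B(y,r)}u\le C\inf_{B(y,r)}u,
\end{equation}
with $C$ and $\eta$ depending only on $\lambda$ and $\Lambda$. The balls are those of the Carnot--Carath\'eodory distance, or of an equivalent explicit quasi distance. Our aim is to give a short proof of this theorem, for all centers and radii. We obtain $\eta=128$ and $C=e^{c\Lambda/\lambda}$, where $c$ is a numerical constant (Theorem \ref{Har}).

The earlier proofs known to us follow the measure theoretic method of Krylov and Safonov. In \cite{M}, a weighted Aleksandrov--Bakelman--Pucci estimate leads to a critical density estimate. This is combined with a double ball property and a ring condition to obtain a power decay property, and \eqref{H} is then deduced from the axiomatic theory of Di Fazio, Guti\'errez and Lanconelli \cite{DGL}. Guidi and Montanari \cite{GM} extended the scheme to equations with a right hand side. Maldonado \cite{Mal} treated a class of operators that includes \eqref{L} by extending the Caffarelli--Guti\'errez theory of the linearized Monge--Amp\`ere equation.

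We start instead from Serrin's proof of Harnack's inequality for uniformly elliptic equations in two variables \cite{S}; see \cite[Theorem 3.10]{GT} for an exposition, and \cite{BD,Gr} for nonlinear inequalities in two variables. We take three ideas from that proof. A superlevel set of a solution must reach the boundary. In the plane, such a set separates. Finally, a point can be reached from one side or the other by one of two exponential barriers, of the type introduced by Hopf \cite{Ho}.

Serrin's argument does not apply to $L$ as it stands. It uses rotations and ellipticity in all directions, whereas on the line $x_1=0$ the operator $L$ acts only horizontally. Our contribution is to bend the barriers along the parabolas $x_2=\text{const}\pm x_1^2$. These are integral curves of $X_1\pm2X_2$, so the degeneracy does not affect a barrier that follows them. Moreover, two of them enclose a neighborhood of any given point of the degenerate line.

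The proof then has three steps. Given two points $p$ and $q$, we follow a path from $p$ on which $u$ is almost as large as $u(p)$, until it has crossed a strip around one of two parabolas. The barrier gives a lower bound for $u$ along that parabola. The parabola in turn crosses the horizontal strip through $q$, and the barrier gives a lower bound for $u(q)$.

The only result we quote is that two paths joining the two pairs of opposite sides of a rectangle must meet. In particular, we do not use the uniformly elliptic Harnack inequality, even away from the degenerate line. The method is specific to the plane, and it does not give the measure estimates for supersolutions in \cite{M} or the nonhomogeneous inequality of \cite{GM}.

Section \ref{prel} introduces a model operator on a fixed rectangle and its maximum principle. Section \ref{metric} reduces every ball to this model. The barrier is constructed in Section \ref{sbarrier}, and Section \ref{sharnack} contains the crossing property and the proof of \eqref{H}.

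\section{A model operator and the maximum principle}\label{prel}

We use coordinates $(s,t)$ on the rectangle $R=[-3,3]\times[-7,7]$.

\begin{definition}
A \emph{model operator} is an operator on $R$ of the form
$$
\cL=a_{11}\p_s^2+2a_{12}w\,\p_s\p_t+a_{22}w^2\p_t^2,
$$
where $A=(a_{ij}(s,t))$ satisfies \eqref{ell} and the function $w=w(s)$ satisfies
\begin{equation}\label{w}
|s|/6\le|w(s)|\le3\qquad\text{for }|s|\le3.
\end{equation}
\end{definition}

From now on $\cL$ denotes a model operator.

\begin{lemma}[Weak Maximum Principle]\label{WMP}
Let $V\subset R$ be a nonempty open subset of $\R^2$. If $v\in C^2(R)$ and $\cL v\ge0$ in $V$, then $\max_{\overline V}v=\max_{\p V}v$.
\end{lemma}

\begin{proof}
The coefficient matrix of $\cL$ is positive semidefinite, so $\cL h\le0$ at any interior maximum point of a $C^2$ function $h$. For $\varepsilon>0$ we have $\cL(v+\varepsilon s^2)\ge2\varepsilon\lambda>0$ in $V$. Hence $v+\varepsilon s^2$ attains its maximum over $\overline V$ on $\p V$. Let $\varepsilon\to0$.
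\end{proof}

A \emph{path} is a continuous map from a compact interval to $\R^2$; we use the same symbol for its image. The following standard fact is a direct consequence of Brouwer's fixed point theorem; see \cite{Mae}.

\begin{lemma}\label{top}
In a closed rectangle, every path from the lower side to the upper side meets every path from the left side to the right side.
\end{lemma}

\section{Grushin metric and rescaling}\label{metric}

The Carnot--Carath\'eodory distance $d_{CC}(x,y)$ is the infimum of the times needed to join $y$ to $x$ by a subunit curve, that is, a Lipschitz curve $\zeta$ with $\zeta'=h_1X_1(\zeta)+h_2X_2(\zeta)$ and $h_1^2+h_2^2\le1$ almost everywhere. The quasi distance used in \cite{M} is
$$
\tilde d(x,y)=|x_1-y_1|+\sqrt{x_1^2+y_1^2+4|x_2-y_2|}-\sqrt{x_1^2+y_1^2}.
$$
We write $B(y,r)=\{x: d(x,y)<r\}$, where $d$ is either $d_{CC}$ or $\tilde d$, and
$$
\Bx(y,r)=\{x:\ |x_1-y_1|<r,\ |x_2-y_2|<r(|y_1|+r)\}.
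$$
The equivalence of balls and boxes is known, see \cite{FL} and \cite[Theorem 3.3]{M}. We include the verification for completeness.

\begin{lemma}\label{box}
For both choices of $d$, we have $B(y,r)\subset\Bx(y,r)\subset B(y,4r)$.
\end{lemma}

\begin{proof}
Let $d=d_{CC}$. A subunit curve starting from $y$ satisfies $|\zeta_1'|\le1$ and $|\zeta_2'|\le|\zeta_1|\le|y_1|+r$ up to time $r$. This gives the first inclusion. For the second, we may assume $y_1\ge0$ by symmetry. To reach $x\in\Bx(y,r)$, move horizontally to the abscissa $y_1+r$, then vertically with speed $y_1+r$ to the height $x_2$, then horizontally to $x$. This takes time less than $r+r+2r$.

Let $d=\tilde d$ and put $\sigma=\sqrt{x_1^2+y_1^2}$, so that $|y_1|\le\sigma\le2|y_1|+|x_1-y_1|$. If $\tilde d(x,y)<r$, then $|x_1-y_1|<r$ and $4|x_2-y_2|<r^2+2r\sigma<4r(|y_1|+r)$. Conversely, if $x\in\Bx(y,r)$, then $\sigma^2+4|x_2-y_2|<(\sigma+2r)^2$, so $\tilde d(x,y)<3r$.
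\end{proof}

\begin{lemma}[Rescaling]\label{scale}
For every $y\in\R^2$ and $r>0$ there is an affine bijection $T$ of $\R^2$ such that
\begin{equation}\label{incl}
\Bx(y,r)\subset T\big((-1,1)^2\big),\qquad T(R)\subset\Bx(y,32r),
\end{equation}
and such that, whenever $Lu=0$ in $\Bx(y,32r)$, we have $\cL(u\circ T)=0$ in $R$ for a model operator $\cL$ with coefficients $a_{ij}\circ T$.
\end{lemma}

\begin{proof}
If $|y_1|\ge7r$, take
$$
T(s,t)=\big(y_1+rs,\ y_2+r(|y_1|+r)t\big),\qquad w(s)=\frac{y_1+rs}{|y_1|+r}.
$$
Then $1/2\le|w|\le3$ on $[-3,3]$, so \eqref{w} holds, and $\cL(u\circ T)=r^2(Lu)\circ T$. Moreover, $T((-1,1)^2)=\Bx(y,r)$ and $T(R)\subset\Bx(y,8r)$.

If $|y_1|<7r$, take
$$
T(s,t)=(8rs,\ y_2+64r^2t),\qquad w(s)=s.
$$
Again \eqref{w} holds, and $\cL(u\circ T)=64r^2(Lu)\circ T$. On $\Bx(y,r)$ we have $|x_1|<8r$ and $|x_2-y_2|<8r^2$. On $T(R)$ we have $|x_1-y_1|<31r$ and $|x_2-y_2|\le448r^2$. This proves \eqref{incl}.
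\end{proof}

\section{Barriers}\label{sbarrier}

We call $g\in C^2([-3,3])$ \emph{admissible} if
$$
|g|\le6,\qquad|g'(s)|\le2|s|,\qquad|g''|\le2 .
$$
We will only need the parabolas $g(s)=\pm(3-s^2)$ and the constants in $(-1,1)$. The strip around the graph of $g$ is
$$
S_g=\{(s,t):\ |s|\le3,\ |t-g(s)|\le1\}\subset R .
$$
We fix the constants
\begin{equation}\label{const}
k=10^5\,\Lambda/\lambda,\qquad\gamma=e^{-6k}.
\end{equation}

\begin{lemma}\label{barrier}
Let $g$ be admissible, and set
$$
\phi_\pm=\gamma\,(e^{kf_\pm}-1),\qquad f_\pm(s,t)=3\pm s-6\,(t-g(s))^2 .
$$
Then
\begin{itemize}
\item[(i)] $\phi_\pm\le1$ in $S_g$, and $\phi_\pm\le0$ on $\p S_g\setminus\{s=\pm3\}$;
\item[(ii)] $\phi_\pm(s,g(s))\ge\gamma$ for $|s|\le5/2$;
\item[(iii)] $\cL\phi_\pm\ge0$ in $S_g$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f=f_\pm$ and $\tau=t-g(s)$. We have $f\le6$ in $S_g$, and $f\le0$ where $|\tau|=1$ or $s=\mp3$. Also $f\ge1/2$ where $\tau=0$ and $|s|\le5/2$. This gives (i) and (ii).

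For (iii), put $\xi=(f_s,wf_t)$, so that
\begin{equation}\label{exp}
\cL e^{kf}=ke^{kf}\big(k\langle A\xi,\xi\rangle+\cL f\big).
\end{equation}
From $f_s=\pm1+12\tau g'$ and $f_t=-12\tau$ we get $f_s+g'f_t=\pm1$. Since $|g'|\le2|s|\le12|w|$ by \eqref{w}, it follows that
$$
1\le|f_s|+12|wf_t|\le\sqrt{145}\,|\xi| .
$$
Thus $\langle A\xi,\xi\rangle\ge\lambda/145$, even at points where $w=0$. Next, using $|g'|\le6$, $|w|\le3$ and $|\tau g''|\le2$,
$$
\cL f=-12\big(a_{11}(g')^2-2a_{12}g'w+a_{22}w^2\big)+12a_{11}\tau g''
\ge-12\Lambda(36+9+2)=-564\Lambda .
$$
Since $10^5>145\cdot564$, the right hand side of \eqref{exp} is positive.
\end{proof}

\section{Crossing Property and Harnack's Inequality}\label{sharnack}

We say that a path in $R$ \emph{crosses} $S_g$ if, along it, $t-g(s)$ takes both a value $\le-1$ and a value $\ge1$.

\begin{proposition}[Crossing Property]\label{cross}
Let $v\in C^2(R)$ satisfy $v\ge0$ and $\cL v\le0$ in $R$, and let $g$ be admissible. If $v\ge m>0$ on a path $\Gamma$ that crosses $S_g$, then
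$$
v(s,g(s))\ge\gamma m\qquad\text{for }|s|\le5/2 .
$$
\end{proposition}

\begin{proof}
Passing to a subpath, we may assume that $\Gamma$ lies in $S_g$ and joins its lower edge to its upper edge. Let $P=(s_0,g(s_0))$ with $|s_0|\le5/2$. If $P\in\Gamma$ there is nothing to prove. Otherwise, let $U$ be the component of $S_g\setminus\Gamma$ containing $P$.

The map $(s,t)\mapsto(s,t-g(s))$ is a homeomorphism of $S_g$ onto a rectangle. Hence $U$ is path connected and relatively open in $S_g$, and $\overline U\subset U\cup\Gamma$. By Lemma \ref{top}, $U$ cannot meet both $\{s=3\}$ and $\{s=-3\}$. Let $\phi=\phi_+$ if $U$ misses $\{s=3\}$, and $\phi=\phi_-$ otherwise. In both cases $\phi\le0$ on $U\cap\p S_g$, by Lemma \ref{barrier}(i).

The open set $V=U\cap\inter S_g$ contains $P$, and $\p V\subset\Gamma\cup(U\cap\p S_g)$. On $\Gamma$ we have $m\phi\le m\le v$, and on $U\cap\p S_g$ we have $m\phi\le0\le v$. Since $\cL(m\phi-v)\ge0$ in $V$, Lemma \ref{WMP} gives $v(P)\ge m\phi(P)\ge\gamma m$.
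\end{proof}

\begin{proposition}\label{model}
Let $v\in C^2(R)$ satisfy $v\ge0$ and $\cL v=0$ in $R$. Then $v(q)\ge\gamma^2v(p)$ for all $p,q\in(-1,1)^2$.
\end{proposition}

\begin{proof}
We may assume $v(p)>0$. Fix $0<m<v(p)$.

\smallskip\noindent
\emph{Step 1: a path leaving a lens.} The lens $D=\{(s,t):|t|<4-s^2\}$ contains $p$, and $\overline D\subset\inter R$. Let $V$ be the component of the open set $\{v>m\}\cap\inter R$ containing $p$. If $V$ were contained in $D$, we would have $v=m$ on $\p V$, and Lemma \ref{WMP} would give $v(p)\le m$. Hence there is a path $\Gamma$ in $V$ from $p$ to a point $z\notin D$.

\smallskip\noindent
\emph{Step 2: from the path to a parabola.} Choose $\theta\in\{1,-1\}$ so that $\theta t\ge0$ at $z$, and let $g(s)=\theta(3-s^2)$. The function
$$
\theta\,(t-g(s))=\theta t-3+s^2
$$
is at most $-1$ at $p$ and at least $1$ at $z$. So $\Gamma$ crosses $S_g$. By Proposition \ref{cross}, $v\ge\gamma m$ on the arc $\Gamma'=\{(s,g(s)):0\le s\le5/2\}$.

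\smallskip\noindent
\emph{Step 3: from the parabola to $q=(q_1,q_2)$.} Along $\Gamma'$, the quantity $\theta t$ runs from $3$ to $-13/4$. Since $|q_2|<1$, the path $\Gamma'$ crosses the strip around the graph of the constant function $q_2$. Since $|q_1|<1$, Proposition \ref{cross} gives $v(q)\ge\gamma^2m$. Now let $m\to v(p)$.
\end{proof}

\begin{theorem}[Harnack inequality]\label{Har}
Let $L$ be as in \eqref{L} and \eqref{ell}, and let $B$ denote the balls of either $d_{CC}$ or $\tilde d$. For every $y\in\R^2$ and $r>0$, every nonnegative $C^2$ solution of $Lu=0$ in $B(y,128r)$ satisfies
$$
\sup_{B(y,r)}u\le C\inf_{B(y,r)}u,\qquad C=\exp\big(12\cdot10^5\,\Lambda/\lambda\big).
$$
\end{theorem}

\begin{proof}
Let $T$ be the map of Lemma \ref{scale}. By Lemma \ref{box} and \eqref{incl},
$$
B(y,r)\subset T\big((-1,1)^2\big),\qquad T(R)\subset\Bx(y,32r)\subset B(y,128r).
$$
Apply Proposition \ref{model} to $v=u\circ T$, and note that $\gamma^{-2}=C$ by \eqref{const}.
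\end{proof}

\begin{remark}
We have not optimized the numerical constants, but the exponential dependence on $\Lambda/\lambda$ is necessary. Take $y=(1,0)$ and $r=1/256$, so that $1/2<x_1<3/2$ in $B(y,128r)$. For $\kappa\ge1$, the function $u=|x|^{1-\kappa}$ solves $\sum b_{ij}\p_{x_i}\p_{x_j}u=0$ there, where $(b_{ij})$ has radial eigenvalue $1$ and tangential eigenvalue $\kappa$. This is the equation $Lu=0$ with $a_{11}=b_{11}$, $a_{12}=b_{12}/x_1$ and $a_{22}=b_{22}/x_1^2$, and \eqref{ell} holds in $B(y,128r)$ with $\lambda=4/9$ and $\Lambda=4\kappa$. Comparing the values of $u$ on the $x_1$ axis shows that any constant $C$ in Theorem \ref{Har} must be at least $(1+r)^{\kappa-1}$.
\end{remark}

\end{document}
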